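\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand\Z{\mathbb Z}
\newcommand\F{\mathbb F}
\newcommand\RR{\mathcal R}
\newcommand\p{\mathcal K}
\newcommand\OO{\mathcal O}
\newcommand\m{\mathfrak m}
\newcommand\pp{\mathfrak p}
\newcommand\Rinf{R_{\infty}}
\newcommand\vp{\varphi}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Nm}{Nm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Higher rank lamplighter groups over finite rings]{Automorphisms of higher rank lamplighter groups over arbitrary finite rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bartholdi, Neuhauser and Woess attach to a finite commutative ring of order $q$, together with $d-1$ parameters in it, a group with Cayley graph $DL_d(q)$. For all rings, all parameters and all $d\geq 3$, we determine the automorphisms of these groups, the isomorphisms between them, and their Reidemeister spectra. They all have property $\Rinf$ when $d\geq 4$. When $d=3$ there are exceptions, which we classify; the smallest has $q=4$. We also decide exactly when property $\Rinf$ holds for every group in the commensurability class, and show that it never holds for every group in the quasi-isometry class.
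\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be a commutative ring of order $q>1$, and let $l_1,\dots,l_{d-1}\in L$ have invertible pairwise differences. Bartholdi, Neuhauser and Woess \cite{BNW} proved that the Diestel-Leader graph $DL_d(q)$ is a Cayley graph of
$$\Gamma=A\rtimes Q,\qquad A=L[t,(t+l_1)^{-1},\dots,(t+l_{d-1})^{-1}],$$
where $Q\cong\Z^{d-1}$ is generated by the elements $t+l_i$ and acts by multiplication. Translating $t$, we may take $l_1=0$. These \emph{Diestel-Leader groups} are lamplighter groups when $d=2$, and are finitely presented when $d\geq3$. We assume $d\geq 3$ throughout.

Stein, Taback and Wong \cite{STW} treated the case $L=\Z/q$. They computed $\Aut(\Gamma)$ and $\Out(\Gamma)$, and deduced that $\Gamma$ has property $\Rinf$. That choice of ring requires $d\leq p+1$ for each prime $p$ dividing $q$. For instance, it gives no group with $q$ even and $d\geq4$, whereas $L=\F_{2^n}$ allows every $d\leq 2^n+1$. Here we remove the restriction on $L$.

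Let $B\subset L$ be the subring generated by the $l_i$, let $E=\End_B(L)$, and let $\RR=B[t,(t+l_1)^{-1},\dots,(t+l_{d-1})^{-1}]$. When $d=3$ we write $l=l_2$. We call an endomorphism $e$ of a finite abelian group $V$ \emph{gradable} if there is a decomposition $V=\bigoplus_{n\in\Z}V_n$ with $eV_n\subset V_{n+1}$. Elements of $L$ are regarded as endomorphisms of its additive group. Finally, $U$ denotes the group of units and $\Sigma_d$ the symmetric group.

\medskip\noindent
{\bf Theorems \ref{thm:aut} and \ref{thm:K}.} We have $\Aut(\Gamma)\cong A\rtimes T$ and $\Out(\Gamma)\cong T/Q$, where $T$ is an extension
$$1\to U(E\otimes_B\RR)\to T\to\p\to1$$
and $\p$ is the following subgroup of $\Sigma_d$. If $d\geq4$, it consists of those $\pi\in\Sigma_{d-1}$ for which some additive automorphism of $L$ conjugates $l_i$ to $l_{\pi(i)}-l_{\pi(1)}$ for all $i$. If $d=3$, it is generated by $(1\,2)$ if $l$ is conjugate to $-l$, by $(1\,3)$ if $l-1$ is gradable, and by $(2\,3)$ if $l+1$ is gradable.
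\medskip

The proof gives explicit lifts of the elements of $\p$. It also solves the isomorphism problem for Diestel-Leader groups (Theorem \ref{thm:iso}).

For an automorphism $\vp$ of a group $G$, the Reidemeister number $R(\vp)$ counts the $\vp$-twisted conjugacy classes, which are the orbits of the action $g\cdot h=gh\vp(g)^{-1}$. The set of these numbers is the Reidemeister spectrum of $G$, and property $\Rinf$ means that the spectrum is $\{\infty\}$. One might expect from \cite{STW} that all Diestel-Leader groups with $d\geq3$ have this property. The correct statement is as follows.

\medskip\noindent
{\bf Theorem \ref{thm:Rinf}.} If $d\geq4$, then $\Gamma$ has property $\Rinf$. If $d=3$, then $\Gamma$ fails to have property $\Rinf$ if and only if $l-1$ and $l+1$ are both gradable and neither $\F_2$ nor $\F_4$ is a quotient ring of $E$.
\medskip

In the exceptional cases we compute the whole spectrum. For example, when $L$ is a field the exceptions are $d=3$, $l=1$, $L=\F_{2^n}$ with $n\geq2$. Their finite Reidemeister numbers are $6,12,24,\dots$ if $n=2$, and $3,6,12,\dots$ if $n\geq3$.

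Taback and Wong \cite{TW} showed that every group quasi-isometric to $BS(1,n)$, $n>1$, has property $\Rinf$. Dekimpe, Lins de Araujo and Santos Rego \cite{DLS} ask in general which groups in the quasi-isometry class of a group with property $\Rinf$ share the property. To state our result in this direction, note that each local factor of $L$ determines a configuration $c=(-l_1,\dots,-l_{d-1},\infty)$ on the projective line over its residue field. We consider $c$ up to M\"obius transformations and Galois conjugation, and let $L_c$ be the product of the local factors with configuration $c$. Two groups are commensurable if they have isomorphic subgroups of finite index.

\medskip\noindent
{\bf Theorem \ref{thm:comm}.} Some group commensurable with $\Gamma$ fails to have property $\Rinf$ if and only if there is a $d$-cycle $\pi\in\Sigma_d$ such that $L_{\pi c}\cong L_c$ as abelian groups for every $c$.
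\medskip

It follows that every $\Gamma$ is quasi-isometric to a group without property $\Rinf$. In Section \ref{sec:infinite} we consider infinite coefficient rings.

Besides \cite{STW}, the closest earlier work is the following. Gon\c{c}alves and Wong \cite{GW} settled property $\Rinf$ for the wreath products which arise when $d=2$. Gon\c{c}alves and Kochloukova \cite{GK} obtain infinite Reidemeister numbers from the fact that automorphisms permute a finite set of characters, which for metabelian groups come from valuations \cite{BS}; the first step of Lemma \ref{lem:perm} is an instance of their idea. Lins de Araujo and Santos Rego \cite{LS1} prove property $\Rinf$ for affine and triangular groups over integral domains, provided that every automorphism of the affine group has infinitely many fixed points on the torsion-free part of the diagonal. In \cite{LS2} they ask for the Reidemeister spectra of $S$-arithmetic subgroups of Borel groups. When $L$ is a field, $\Gamma$ is such a subgroup, and Theorem \ref{thm:Rinf} answers their question for it.

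\section{Diestel-Leader groups and their coefficients}\label{sec:groups}

The group $\Gamma$ depends only on the additive group of $L$ and the action of the $l_i$ on it. As we will need to pass to direct summands, we work in this generality.

\subsection{Coefficient systems}
A \emph{system} is a finite abelian group $V\neq0$ with commuting endomorphisms $l_1=0,l_2,\dots,l_{d-1}$ whose pairwise differences are invertible. Systems are finite modules over a polynomial ring, so the Krull-Schmidt theorem applies to them. Let $B\subset\End(V)$ be the ring generated by the $l_i$, and put
$$E=\End_B(V),\quad \RR=B[t,(t+l_1)^{-1},\dots,(t+l_{d-1})^{-1}],\quad A=A(V)=V\otimes_B\RR.$$
Since $\RR$ is flat over $B$, we have $\RR\subset E\otimes_B\RR=\End_{\RR}(A)$.

Put $u_i=t+l_i$ for $i<d$ and $u_d=1$. Let $Q\leq U(\RR)$ be generated by the $u_i$, and let $\Gamma=\Gamma(V)=A\rtimes Q$. Note that $Q$ generates $\RR$ as a ring, because $t=u_1$ and $l_i=u_i-u_1$. Objects belonging to a second system $V'$ will carry a prime.

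The minimal primes of $\RR$ are the ideals $\m\RR$, where $\m$ is a maximal ideal of $B$. If $k=B/\m$, then $\RR/\m\RR$ has fraction field $k(t)$, and the points $-l_1,\dots,-l_{d-1},\infty$ of $\mathbb P^1(k)$ are distinct. Let $v_1,\dots,v_d$ be the orders of vanishing at these points. Each $w\in Q$ has a unique expression $\prod_{i=1}^d u_i^{a_i}$ with $\sum a_i=0$, namely the one with $a_i=v_i(w)$. This identifies $Q$ with a lattice which does not depend on $V$. The group $\Sigma_d$ acts faithfully on it by
$$\pi(u_i/u_j)=u_{\pi(i)}/u_{\pi(j)},\qquad\text{that is,}\qquad v_{\pi(i)}(\pi w)=v_i(w).$$
A permutation has eigenvalue $1$ on $Q$ unless it is a $d$-cycle. A $d$-cycle $\pi$ has characteristic polynomial $1+x+\dots+x^{d-1}$, so
\begin{equation}\label{eq:cycle}
|\coker(1-\pi)|=d\qquad\text{and}\qquad w\,\pi(w)\cdots\pi^{d-1}(w)=1\quad\text{for } w\in Q.
\end{equation}

\subsection{Gradable endomorphisms}
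A gradable endomorphism is nilpotent. By the Jordan form, the converse holds when $V$ has squarefree exponent; it fails for multiplication by $2$ on $\Z/4$. Gordon and Green \cite{GG} proved that, over a $\Z$-graded Artin algebra, every direct summand of a finitely generated module admitting a grading also admits a grading. Applied to the algebras $(\Z/m)[e]/(e^n)$, this says that \emph{if $e\oplus e'$ is gradable, then so is $e$}. Below, $\Z_p$ denotes the $p$-adic integers.

\begin{lemma}\label{lem:scaling}
Let $e$ be an endomorphism of a finite abelian $p$-group $V$. Let $\zeta$ be a root of unity of order $N>|V|$ prime to $p$, and let $W=\Z_p[\zeta]$. If $e$ and $\zeta e$ are conjugate by a $W$-linear automorphism of $V\otimes W$, then $e$ is gradable.
\end{lemma}

\begin{proof}
Suppose $geg^{-1}=\zeta e$. Replacing $g$ by $g^{p^k}$, where $k$ is large and $p^k\equiv1\pmod N$, we may assume that the order of $g$ is prime to $p$. Adjoin the roots of unity of that order to $W$. Then $V\otimes W$ is the direct sum of the eigenspaces $Y_\lambda$ of $g$, and $eY_\lambda\subset Y_{\zeta\lambda}$. As $W$ is unramified, the $W$-module $V\otimes W$ has length $\log_p|V|<N$. Hence each coset of $\langle\zeta\rangle$ contains some $\lambda_0$ with $Y_{\lambda_0}=0$. Giving $Y_{\zeta^n\lambda_0}$ degree $n$ for $0<n<N$ shows that $e$ is gradable on $V\otimes W$. As a $\Z[e]$-module, $V\otimes W$ is a direct sum of copies of $V$, so $e$ is gradable on $V$.
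\end{proof}

\section{Automorphisms of $\Gamma$}\label{sec:aut}

For $\beta\in\Aut(Q)$, a \emph{$\beta$-isomorphism} $A\to A'$ is an additive bijection $\alpha$ such that $\alpha(wa)=\beta(w)\alpha(a)$ for all $w\in Q$ and $a\in A$. The map $\alpha$ determines $\beta$, and it gives a group isomorphism $(\alpha,\beta):(a,w)\mapsto(\alpha(a),\beta(w))$. Since $Q$ generates $\RR$ and $\RR'$, it also gives a ring isomorphism
$$\sigma:\RR\to\RR',\qquad \sigma(r)=\alpha r\alpha^{-1},$$
which extends $\beta$. We begin with the reduction used in \cite[Section 3]{STW}, which holds for any system.

\begin{proposition}\label{prop:reduce}
Every isomorphism $\vp:\Gamma\to\Gamma'$ is, in a unique way, a map $(\alpha,\beta)$ followed by conjugation by an element of $A'$.
\end{proposition}

\begin{proof}
Since $A$ is the set of torsion elements of $\Gamma$, the map $\vp$ induces some $\beta\in\Aut(Q)$ and restricts to a $\beta$-isomorphism $\alpha$. Write $\vp(0,\beta^{-1}w)=(\delta(w),w)$. As $Q$ is abelian, $(1-u)\delta(w)=(1-w)\delta(u)$ for all $u,w\in Q$. For $u=u_1/u_2$, the element $1-u=l_2'/u_2$ is invertible. Thus $a=(1-u)^{-1}\delta(u)$ is the unique element of $A'$ with $\delta(w)=(1-w)a$ for all $w$, and $\vp$ is $(\alpha,\beta)$ followed by conjugation by $a$.
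\end{proof}

Let $\p$ be the group of all $\beta\in\Aut(Q)$ for which $A$ has a $\beta$-automorphism, and let $T$ be the group of all these $\beta$-automorphisms.

\begin{theorem}\label{thm:aut}
For every system $V$ we have $\Aut(\Gamma)\cong A\rtimes T$ and $\Out(\Gamma)\cong T/Q$, and there is an exact sequence
$$1\to U(E\otimes_B\RR)\to T\to\p\to1.$$
If $V$ is a free $B$-module of rank $n$, then $T\cong GL_n(\RR)\rtimes\p$.
\end{theorem}

\begin{proof}
Proposition \ref{prop:reduce} gives $\Aut(\Gamma)\cong A\rtimes T$, and the inner automorphisms correspond to $A\rtimes Q$. The kernel of $T\to\p$ is $\Aut_{\RR}(A)=U(E\otimes_B\RR)$. If $V=B^n$, then $A=\RR^n$. The ring automorphism $\sigma$ depends only on $\beta$, and applying it to each coordinate splits the sequence.
\end{proof}

\subsection{Characterizing $\p$}
We regard $\Sigma_{d-1}$ as the stabilizer of $d$ in $\Sigma_d$. For $\pi\in\Sigma_{d-1}$, let $V^\pi$ be the group $V$ with $i$-th endomorphism $l_{\pi(i)}-l_{\pi(1)}$. The substitution $t\mapsto t+l_{\pi(1)}$ is a $\pi$-isomorphism
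\begin{equation}\label{eq:shift}
A(V^\pi)\to A(V),
\end{equation}
and it commutes with $E$.

\begin{theorem}\label{thm:K}
The group $\p$ is a subgroup of $\Sigma_d$.
\begin{enumerate}
\item If $d\geq4$, then $\p=\{\pi\in\Sigma_{d-1}\mid V^\pi\cong V\}$.
\item If $d=3$, then $\p$ is generated by the transpositions it contains. It contains $(1\,2)$ if and only if $l$ and $-l$ are conjugate in $\Aut(V)$, it contains $(1\,3)$ if and only if $l-1$ is gradable, and it contains $(2\,3)$ if and only if $l+1$ is gradable.
\end{enumerate}
\end{theorem}

The proof rests on three lemmas, which we state for a pair of systems.

\begin{lemma}\label{lem:perm}
If there is a $\beta$-isomorphism $A\to A'$, then $\beta\in\Sigma_d$. If $d\geq4$, then $\beta\in\Sigma_{d-1}$.
\end{lemma}

\begin{proof}
Each minimal prime $\m'\RR'$ is the image under $\sigma$ of a minimal prime $\m\RR$. We obtain an isomorphism $k(t)\to k'(t)$ extending $\beta$. It carries $k$ to $k'$, since these are the elements algebraic over the prime field. In particular,
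\begin{equation}\label{eq:const}
\sigma(b)\text{ is constant modulo }\m'\RR',\quad\text{for every } b\in B\text{ and every }\m'.
\end{equation}
The $v_i$ are the only normalized discrete valuations of $k(t)$ which are trivial on $k$ and nontrivial on $Q$. So there is $\pi\in\Sigma_d$ with $v_{\pi(i)}\circ\beta=v_i$ for all $i$, which means that $\beta=\pi$.

Suppose $d\geq4$ and $\pi(d)\neq d$. There are $d-2\geq2$ indices $i<d$ with $\pi(i)<d$. For two of them, $i$ and $j$, we have
$$\sigma(l_i-l_j)=\sigma(u_i-u_j)=\frac{u_{\pi(i)}-u_{\pi(j)}}{u_{\pi(d)}}=\frac{l'_{\pi(i)}-l'_{\pi(j)}}{t+l'_{\pi(d)}}.$$
The numerator is a unit of $B'$, so this contradicts \eqref{eq:const}.
\end{proof}

The next proof follows the usual proof of the Noether-Deuring theorem.

\begin{lemma}\label{lem:descent}
For $\pi\in\Sigma_{d-1}$, there is a $\pi$-isomorphism $A\to A'$ if and only if $V\cong(V')^\pi$.
\end{lemma}

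\begin{proof}
By \eqref{eq:shift} we may assume $\pi=1$. One implication is then clear. For the other, choose a monic $f\in\Z[t]$ of degree $n>0$ with $f(-l_i)=1$ and $f(-l_i')=1$ for all $i$; this is possible because $B$ and $B'$ are finite. Every $t+l_i$ is invertible in $B[t]/(f)$, so $A/fA=V[t]/fV[t]\cong V^n$ as systems. Likewise $A'/fA'\cong(V')^n$. An isomorphism of $Q$-modules respects the actions of $t$ and of the $l_i$. Hence $V^n\cong(V')^n$, and $V\cong V'$ by the Krull-Schmidt theorem.
\end{proof}

When $d=3$, the map $\sigma$ need not carry $B$ to $B'$, and this is how gradings arise.

\begin{lemma}\label{lem:graded}
Let $d=3$.
\begin{enumerate}
\item A grading of $V$ for $l-1$ gives a $(1\,3)$-automorphism $\tau$ of $A$, which satisfies $\tau^2=1$ and commutes with the degree-preserving elements of $E$.
\item If there is a $\pi$-isomorphism $A\to A'$ with $\pi(3)=1$, then $l'-1$ is gradable.
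\end{enumerate}
The same statements hold for $l+1$ and $(2\,3)$, and for $\pi(3)=2$ and $l'+1$.
\end{lemma}

\begin{proof}
(1) Define an involution of $V[t,t^{-1}]$ by $\tau(vt^j)=vt^{-j-n}$ for $v\in V_n$. Then $\tau t\tau=t^{-1}$ and $\tau(l-1)\tau=(l-1)t^{-1}$. Therefore
$$\tau u_1\tau=u_1^{-1},\qquad \tau u_2\tau=t^{-1}+1+(l-1)t^{-1}=u_2/u_1.$$
So $\tau$ extends to the localization $A$, and it has the stated properties.

(2) Passing to primary components, we may assume that $V$ and $V'$ are $p$-groups. Put $e=l'-1$. Since $\{\pi(1),\pi(2)\}=\{2,3\}$, there is a sign $\varepsilon$ such that
\begin{equation}\label{eq:sigmal}
\sigma(l)=\frac{u_{\pi(2)}-u_{\pi(1)}}{u_1}=\varepsilon(1+et^{-1}).
\end{equation}
By \eqref{eq:const}, $e$ lies in every maximal ideal of $B'$. Thus $e$ is nilpotent, and hence so is $l-\varepsilon$. For $j=\pi^{-1}(3)$ we also have $\sigma(t+l_j)=t^{-1}$.

Let $\zeta$ be a root of unity whose order is prime to $p$ and greater than $|V'|+4$, and let $W=\Z_p[\zeta]$. For $\xi\in\{\zeta,\zeta^2\}$, the given map induces a $W$-linear isomorphism
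$$(A\otimes W)/(t+l_j-\xi)\longrightarrow(A'\otimes W)/(t^{-1}-\xi).$$
The elements $\xi$ and $\xi\pm1$ are units of $W$, and $l-\varepsilon$ and $l'-1$ are nilpotent. So the substitutions $t=\xi-l_j$ on the left and $t=\xi^{-1}$ on the right send $u_1$ and $u_2$ to units. They identify the two sides with $V\otimes W$ and $V'\otimes W$. By \eqref{eq:sigmal}, the isomorphism carries $l$ to $\varepsilon(1+\xi e)$. Comparing the two values of $\xi$ shows that $\zeta e$ is conjugate to $\zeta^2e$ on $V'\otimes W$, so $e$ is conjugate to $\zeta e$. Now apply Lemma \ref{lem:scaling}.

The last assertion follows from \eqref{eq:shift}, since passing to $V^{(1\,2)}$ replaces $l$ by $-l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:K}]
Lemmas \ref{lem:perm} and \ref{lem:descent} give $\p\leq\Sigma_d$, statement (1), and the criterion for $(1\,2)$. Lemma \ref{lem:graded} gives the other two criteria. If $d=3$ and $\p$ contains a $3$-cycle, then it contains the one with $\pi(3)=1$. By Lemma \ref{lem:graded} it then contains $(1\,3)$, so $\p=\Sigma_3$. Thus $\p$ is always generated by its transpositions.
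\end{proof}

For $L=\Z/q$ we have $B=E=L$, and only $0$ is gradable, so we recover the computations of \cite{STW}. There $\p$ is cyclic for $d\geq4$. Over general rings, every subgroup $H\leq\Sigma_{d-1}$ occurs for $d\geq 4$. Indeed, take $V=\F_p$ with $p\geq d$ and $l_i=i-1$. The systems $V^\pi$ are pairwise nonisomorphic, so the ring $L=\prod_{\pi\in H}V^\pi$ has $\p=H$.

\subsection{Isomorphisms between Diestel-Leader groups}

\begin{theorem}\label{thm:iso}
The groups $\Gamma(V)$ and $\Gamma(V')$ are isomorphic if and only if $V\cong(V')^\pi$ for some $\pi\in\Sigma_{d-1}$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:reduce} and Lemma \ref{lem:perm}, the groups are isomorphic if and only if there is a $\pi$-isomorphism $A\to A'$ for some $\pi\in\Sigma_d$. If $\pi(d)\neq d$, then $d=3$, and by Lemma \ref{lem:graded} the transposition of $\pi(3)$ and $3$ belongs to $\p'$. Composing with a lift of it, we may assume $\pi(d)=d$. Now apply Lemma \ref{lem:descent}.
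\end{proof}

\section{Counting twisted conjugacy classes in $\Gamma$}\label{sec:Rinf}

Composition with an inner automorphism does not change $R(\vp)$, so we need only consider automorphisms $(\alpha,\beta)$. We use the standard addition formula.

\begin{lemma}\label{lem:addition}
Let $A$ be a module over a free abelian group $Q$ of finite rank, and let $\vp=(\alpha,\beta)\in\Aut(A\rtimes Q)$. If $\beta$ has eigenvalue $1$, then $R(\vp)=\infty$. Otherwise
$$R(\vp)=\sum_w|\coker(1-w\alpha)|,$$
where $w$ runs over representatives in $Q$ of $\coker(1-\beta)$.
\end{lemma}

\begin{proof}
The twisted classes of $\vp$ map onto $\coker(1-\beta)$, which is infinite in the first case. In the second case, every class over the coset of $w$ meets $Aw$, and only elements of $A$ can carry a point of $Aw$ into $Aw$. An element $b\in A$ sends $(a,w)$ to $(a+b-w\alpha(b),w)$.
\end{proof}

Let $J$ be the Jacobson radical of $E$, and write $E/J=\prod_{j=1}^rM_{n_j}(F_j)$ with finite fields $F_j$. Let $m_j$ be the multiplicity of the simple module $F_j^{n_j}$ as a composition factor of the $E$-module $V$. Since $V$ is faithful, $m_j\geq1$. For a finite field $F$ of characteristic $2$, put
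$$\Delta(n,F)=\begin{cases}
\emptyset&\text{if } n=1\text{ and }|F|\leq4,\\
\{0\}&\text{if } n=1\text{ and }|F|\geq8,\\
\{1,2,3,\dots\}&\text{if } n=2\text{ and }|F|=2,\\
\{0,1,2,\dots\}&\text{otherwise.}
\end{cases}$$

\begin{theorem}\label{thm:Rinf}
Let $V$ be a system. Then $\Gamma(V)$ fails to have property $\Rinf$ if and only if $d=3$, both $l-1$ and $l+1$ are gradable, and neither $\F_2$ nor $\F_4$ is a quotient ring of $E$. In that case $V$ is a $2$-group, and the Reidemeister spectrum of $\Gamma(V)$ is
$$\{\infty\}\cup\Big\{3\prod_{j=1}^r|F_j|^{m_jk_j}\ \Big|\ k_j\in\Delta(n_j,F_j)\Big\}.$$
\end{theorem}

We prepare for the proof with three lemmas on cokernels. Orders of cokernels are allowed to be infinite.

\begin{lemma}\label{lem:layers}
Let $f$ be an endomorphism of an abelian group $Y$ which preserves a finite filtration. Suppose that on each layer, the induced map is injective if its cokernel is finite. Then $|\coker f|$ is the product of the orders of the cokernels on the layers.
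\end{lemma}

\begin{proof}
Let $Y/Y_1$ be the top layer. If the cokernel on $Y/Y_1$ is infinite, so is the cokernel on $Y$. Otherwise $f$ is injective on $Y/Y_1$, and the snake lemma gives a short exact sequence of the cokernels on $Y_1$, $Y$ and $Y/Y_1$. Now use induction.
\end{proof}

For a finite field $F$ of characteristic $2$, let $\RR_F=F[t,t^{-1},(t+1)^{-1}]$. This is a principal ideal domain with unit group $U(F)\times Q$. Fix a $3$-cycle $\pi$, and let $\sigma$ now denote the $F$-algebra automorphism of $\RR_F$ extending $\pi$. It permutes $t$, $(t+1)/t$ and $1/(t+1)$ cyclically. The sum $s$ of these three elements has simple poles at $0,1,\infty$ and no other poles. Hence $F(t)$ is a cyclic cubic extension of $F(s)$, and $\RR_F$ is the integral closure of $F[s]$ in it. In particular, $\RR_F$ is free of rank $3$ over its ring of invariants $F[s]$.

\begin{lemma}\label{lem:cube}
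Let $\alpha$ be a $\sigma$-semilinear automorphism of a free $\RR_{\F_2}$-module $Y$ of finite rank. Then $|\coker(1-\alpha)|^3=|\coker(1-\alpha^3)|$. If this number is finite, both maps are injective.
\end{lemma}

\begin{proof}
The map $\alpha$ is linear over $\F_2[s]$. We have $Y\otimes_{\F_2[s]}\F_2(t)=Y_0\oplus Y_1\oplus Y_2$, where $x\in\RR_{\F_2}$, acting through the first factor, acts on $Y_i$ as the scalar $\sigma^i(x)$. Since $\alpha$ permutes the $Y_i$ cyclically,
$$\det\nolimits_{\F_2[s]}(1-\alpha)=\det(1-\alpha^3|_{Y_0})=\det\nolimits_{\RR_{\F_2}}(1-\alpha^3).$$
Call this element $D$. By the Smith normal form, the two cokernels have orders $|\F_2[s]/(D)|$ and $|\RR_{\F_2}/(D)|=|\F_2[s]/(D)|^3$. They are finite exactly when $D\neq0$.
\end{proof}

For $M\in GL_n(\RR_F)$, put
$$\Nm(M)=M\sigma(M)\sigma^2(M),\qquad D(M)=\det(1-\Nm(M)).$$
Since $\sigma(\Nm(M))=M^{-1}\Nm(M)M$, we have $D(M)\in F[s]$. We write $\deg D(M)$ for its degree in $s$.

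\begin{lemma}\label{lem:degrees}
The set of degrees of the nonzero polynomials $D(M)$, for $M\in GL_n(\RR_F)$, is $\Delta(n,F)$.
\end{lemma}

\begin{proof}
If $n=1$, then $M=cw$ with $c\in U(F)$ and $w\in Q$, and $D(M)=1+c^3$ by \eqref{eq:cycle}. This vanishes for all $c$ exactly when $|F|\leq4$.

Let $n=2$. For $M=\left(\begin{smallmatrix}0&1\\1&g\end{smallmatrix}\right)$, the matrix $\Nm(M)$ has determinant $1$, so $D(M)$ is its trace:
$$D(M)=g\,\sigma(g)\,\sigma^2(g)+g+\sigma(g)+\sigma^2(g).$$
For $g=t^k$ with $k\geq1$, this has a pole of order $k$ at $\infty$, and so has degree $k$. For $g\in F\setminus\F_2$, it is the nonzero constant $g^3+g$. Suppose that $F=\F_2$ and that $D(M)=1$ for some $M\in GL_2(\RR_F)$. As $\det M\in Q$, we have $\det\Nm(M)=1$, so $\Nm(M)$ has characteristic polynomial $x^2+x+1$. Evaluate at $t=\omega\in\F_4\setminus\F_2$, which is a fixed point of $\sigma$. The eigenvalues of $M(\omega)^3$ have order $3$, so those of $M(\omega)$ have order $9$. This is impossible, because they lie in $\F_{16}$.

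To treat $n\geq3$ we compare cokernels. By Lemma \ref{lem:cube}, if $\alpha(y)=M\sigma(y)$ on $\RR_F^n$, then $\coker(1-\alpha)$ is finite exactly when $D(M)\neq0$, and it then has order $|F|^{\deg D(M)}$. Given $g_0,\dots,g_n\in\RR_F$ with $g_0$ and $g_n$ units, define a semilinear automorphism on a basis $y_0,\dots,y_{n-1}$ by
$$\alpha(y_i)=y_{i+1}\quad(i<n-1),\qquad \alpha(y_{n-1})=g_n^{-1}\sum_{i<n}g_iy_i.$$
The cokernel of $1-\alpha$ is defined by the relations $xy_i=\sigma(x)\alpha(y_i)$ for $x\in\RR_F$. Those with $i<n-1$ identify each $xy_i$ with $\sigma^{-i}(x)y_0$. The remaining ones then give
$$\coker(1-\alpha)\cong\RR_F\Big/\Big\{\sum_{i=0}^n\sigma^{-i}(g_ix)\ \Big|\ x\in\RR_F\Big\}.$$
This group depends only on the three sums $G_a=\sum_{i\equiv a\ (3)}g_i$. For $n\geq3$, any triple $(G_0,G_1,G_2)$ with $G_0=1$ occurs: take $g_0=t$ and $g_3=t+1$ if $n=3$, and choose $g_1,g_2,g_3$ suitably if $n\geq4$. The triple $(1,0,0)$ gives degree $0$. For $k\geq1$ the triple $(1,t^k,1)$ gives the same cokernel as it does when $n=2$, and so gives degree $k$.
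\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Rinf}]
By Lemma \ref{lem:addition}, $R(\vp)=\infty$ unless $\vp$ induces a $d$-cycle on $Q$. By Theorem \ref{thm:K}, $\p$ contains a $d$-cycle exactly when $d=3$ and both $l-1$ and $l+1$ are gradable. Assume this from now on, and let $\vp=(\alpha,\pi)$ with $\pi$ a $3$-cycle. The ideal $\m=(2,l-1)=(l+1,l-1)$ of $B$ is nilpotent, and $B/\m=\F_2$.

\emph{Step 1: reduction to $\alpha^3$.} Since $\m\RR$ is the nilradical of $\RR$, the filtration $\m^iA$ is invariant under $T$. Its layers $(\m^iV/\m^{i+1}V)\otimes\RR_{\F_2}$ are free over $\RR_{\F_2}$. For $w\in Q$ we have $(w\alpha)^3=\alpha^3$ by \eqref{eq:cycle}. Lemmas \ref{lem:layers} and \ref{lem:cube} give $|\coker(1-w\alpha)|^3=|\coker(1-\alpha^3)|$. Hence, by Lemma \ref{lem:addition},
\begin{equation}\label{eq:cuberoot}
R(\vp)=3\,|\coker(1-\alpha^3)|^{1/3}.
\end{equation}

\emph{Step 2: a convenient lift of $\pi$.} Write $V=\bigoplus_j(V^{(j)})^{n_j}$, with the systems $V^{(j)}$ indecomposable and pairwise nonisomorphic. The ring $E_j=\End_B(V^{(j)})$ is local with residue field $F_j$; these are the $n_j$ and $F_j$ defined above. The nilpotent elements of $\End_{\RR}A(V^{(j)})=E_j\otimes_B\RR$ form an ideal, with quotient $\RR_{F_j}$.

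Both $l-1$ and $l+1$ are gradable on the summand $V^{(j)}$. Lemma \ref{lem:graded} gives involutions $\tau_1$ and $\tau_2$ of $A(V^{(j)})$, which we number so that $\alpha_j=\tau_1\tau_2$ is a $\pi$-automorphism. They act on $\RR_{F_j}$ by conjugation, and we claim that they fix $F_j$ pointwise. For either grading, the homogeneous components of an element of $E_j$ belong to $E_j$, and those of nonzero degree are nilpotent. So every element of $F_j$ has a degree-preserving lift, which commutes with the corresponding involution. This proves the claim, and it follows that $\alpha_j$ acts on $\RR_{F_j}$ as $\sigma$.

The map $\alpha_j^3$ is $\RR$-linear. Its image $c$ in $\RR_{F_j}$ is a unit fixed by $\sigma$, so $c\in F_j$. From $\tau_1\alpha_j^3\tau_1=\alpha_j^{-3}$ we get $c=c^{-1}$, and so $c=1$, as the characteristic is $2$.

Let $\alpha_0$ be the $\pi$-automorphism of $A$ which equals $\alpha_j$ on each copy of $A(V^{(j)})$. Consider the surjection
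$$E\otimes_B\RR\longrightarrow(E/J)\otimes_B\RR=\prod_jM_{n_j}(\RR_{F_j}).$$
We have shown that it sends $\alpha_0^3$ to $1$, and turns conjugation by $\alpha_0$ into the entrywise action of $\sigma$.

\emph{Step 3: the count.} The $\pi$-automorphisms of $A$ are the maps $\alpha=x\alpha_0$ with $x\in U(E\otimes_B\RR)$. Let $(M_j)\in\prod_jGL_{n_j}(\RR_{F_j})$ be the image of $x$. Every such tuple occurs, because the surjection above has nilpotent kernel. By Step 2, the image of $\alpha^3$ is $(\Nm(M_j))$.

Tensoring a composition series of the $E$-module $V$ with $\RR$ gives a filtration of $A$ which is invariant under $\alpha^3$. It has $m_j$ layers $\RR_{F_j}^{n_j}$, on which $\alpha^3$ acts as $\Nm(M_j)$. The cokernel of $1-\alpha^3$ on such a layer is infinite if $D(M_j)=0$. Otherwise the map is injective there, with cokernel of order $|F_j|^{3\deg D(M_j)}$. By Lemma \ref{lem:layers} and \eqref{eq:cuberoot}, $R(\vp)$ is finite exactly when all $D(M_j)\neq0$, and then
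$$R(\vp)=3\prod_j|F_j|^{m_j\deg D(M_j)}.$$
Lemma \ref{lem:degrees} now gives the spectrum. Finally, some $\Delta(n_j,F_j)$ is empty exactly when $\F_2$ or $\F_4$ is a quotient ring of $E$.
\end{proof}

If $L$ is a field, then $l-1$ and $l+1$ are both gradable exactly when $L=\F_{2^n}$ and $l=1$. In this case $E=M_n(\F_2)$ and $m_1=1$, which gives the spectra listed in the introduction. There are also exceptions of every characteristic $2^k$. On $B=\Z[l]/(2,l-1)^k$, the powers of $l-1$ define one grading and the powers of $l+1$ define another. For $L=B\times B$ we have $E/J=M_2(\F_2)$, so property $\Rinf$ fails.

\section{Twisted conjugacy classes in commensurable groups}\label{sec:comm}

A \emph{configuration} $c$ consists of a prime $p$ and an ordered $d$-tuple of distinct points of $\mathbb P^1(\overline{\F}_p)$, taken up to M\"obius transformations and Galois conjugation. A permutation $\pi\in\Sigma_d$ acts by giving the $i$-th point the label $\pi(i)$. Each $c$ has a representative $(-\lambda_1,\dots,-\lambda_{d-1},\infty)$ with $\lambda_1=0$ and $\lambda_2=1$, which is unique up to Galois conjugation. Fix one, and let $k_c=\F_p(\lambda_1,\dots,\lambda_{d-1})$. This is the field generated by the cross-ratios, so $k_{\pi c}=k_c$. The $d$ points are \emph{marked places} of $k_c(z)$. We have $c'=\pi c$ if and only if some isomorphism $k_c(z)\to k_{c'}(z)$ sends the $i$-th marked place to the $\pi(i)$-th for every $i$.

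A system is the direct sum of its localizations $V_\m$ at the maximal ideals of $B$. Let $V_c$ be the sum of those $V_\m$ for which $(-l_1,\dots,-l_{d-1},\infty)$ represents $c$ modulo $\m$. We write $Q^N$ for the group of $N$-th powers in $Q$.

\begin{theorem}\label{thm:comm}
For a system $V$, the following are equivalent.
\begin{enumerate}
\item Some group commensurable with $\Gamma(V)$ fails to have property $\Rinf$.
\item There is a $d$-cycle $\pi$ such that $V_{\pi c}\cong V_c$ as abelian groups for all $c$.
\item For some $N\geq1$, the group $A\rtimes Q^N$ has an automorphism with Reidemeister number $d$.
\end{enumerate}
\end{theorem}

We first describe $A$ as a $Q^N$-module. Let $W_c$ be the unramified extension of $\Z_p$ with residue field $k_c$, and let $\hat\lambda_i\in W_c$ be the Teichm\"uller lift of $\lambda_i$. Put
$$\OO_c=W_c[z,(z+\hat\lambda_1)^{-1},\dots,(z+\hat\lambda_{d-1})^{-1}],$$
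and map $Q$ to $U(\OO_c)$ by $u_i\mapsto z+\hat\lambda_i$ for $i<d$.

\begin{lemma}\label{lem:model}
There are unique integers $a(c,j)$ such that $V_c\cong\bigoplus_{j\geq1}(W_c/p^j)^{a(c,j)}$ as abelian groups. For all sufficiently divisible $N$, there is an isomorphism of $Q^N$-modules
$$A\cong\bigoplus_{c,j}(\OO_c/p^j)^{a(c,j)}.$$
\end{lemma}

\begin{proof}
Uniqueness is clear. For existence we may assume that $B$ is local, with configuration $c$. By Hensel's lemma, the embedding $k_c\to B/\m$ given by $\lambda_i\mapsto l_i/l_2$ lifts to a homomorphism $W_c\to B$. Thus $V$ is a direct sum of cyclic $W_c$-modules. With $z=t/l_2$, the elements $t+l_i$ and $l_2(z+\hat\lambda_i)$ differ by a nilpotent element. Hence $A=V\otimes_{W_c}\OO_c$, and $u_i$ acts as $l_2(z+\hat\lambda_i)(1+x_i)$ with $x_i\in\RR$ nilpotent. The units $l_2$ and $1+x_i$ have finite order, and we take $N$ divisible by these orders.
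\end{proof}

\begin{lemma}\label{lem:primes}
Let $Q_0\leq Q$ have finite index. Let $\pp_c$ be the kernel of the map $\Z[Q_0]\to\OO_c/p\subset k_c(z)$, and let $K_c$ be the fraction field of its image. Then $\pp_c\not\subset\pp_{c'}$ for $c\neq c'$. Moreover, $\nu_c=[k_c(z):K_c]$ is a power of $p$, and $K_c$ is the field of $\nu_c$-th powers in $k_c(z)$.
\end{lemma}

\begin{proof}
Let $\iota$ and $\iota'$ be embeddings of $k_c(z)$ and $k_{c'}(z)$ in an algebraically closed field which agree on $Q_0$. Put $y=\iota(z)$ and $y'=\iota'(z)$. There are roots of unity $\zeta_i$ with
$$y'+\iota'(\lambda_i')=\zeta_i\,(y+\iota(\lambda_i))\qquad(i<d).$$
As $y$ is transcendental over $\F_p$, the equations for $i=1,2$ give $y'=y$, and the others then give $\iota'(\lambda'_i)=\iota(\lambda_i)$. Thus $c=c'$ and $\iota=\iota'$.

The extension $k_c(z)/K_c$ is finite, since $K_c$ contains a power of $z$. Any embedding of $K_c$ in an algebraically closed field therefore extends to $k_c(z)$, and we have just seen that the extension is unique. So $k_c(z)/K_c$ is purely inseparable. Then $K_c$ contains the field of $\nu_c$-th powers, and equals it by comparison of degrees. The first paragraph also shows that $\pp_c=\pp_{c'}$ implies $c=c'$. Since all the rings $\Z[Q_0]/\pp_c$ have Krull dimension one, there are no strict inclusions among the $\pp_c$.
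\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comm}]
Clearly (3) implies (1). Let $C$ be the finite set of configurations with $V_c\neq0$.

\emph{(1) implies (2).} Let $G$ be commensurable with $\Gamma$, and let $\vp\in\Aut(G)$ have $R(\vp)<\infty$. Being finitely generated, $G$ has a characteristic subgroup $H$ of finite index which we may identify with a subgroup of finite index in $\Gamma$. Each twisted class of $G$ splits into at most $[G:H]$ orbits of $H$, so $R(\vp|_H)<\infty$. The torsion subgroup of $H$ is $A_1=H\cap A$, and $Q_1=H/A_1$ has finite index in $Q$. Thus $\vp$ induces $\beta\in\Aut(Q_1)$, which does not have eigenvalue $1$, and a $\beta$-semilinear automorphism of $A_1$.

Take $N$ as in Lemma \ref{lem:model}, and apply Lemma \ref{lem:primes} to the $\beta$-invariant subgroup $Q_0=Q_1^N$. The finite $\Z[Q_0]$-module $A/A_1$ vanishes on localizing at $\pp_c$. The summand $\OO_c/p^j$ of $A$ is annihilated by $\pp_c^j$, so it vanishes on localizing at $\pp_{c'}$ for $c'\neq c$. Also $(\OO_c/p)_{\pp_c}=k_c(z)$. Consequently the minimal primes in the support of $A_1$ are the $\pp_c$ with $c\in C$, and
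\begin{equation}\label{eq:length}
\operatorname{length}\,(p^iA_1/p^{i+1}A_1)_{\pp_c}=\nu_c\sum_{j>i}a(c,j)\qquad(i\geq0).
\end{equation}

For $c\in C$ we therefore have $\beta(\pp_c)=\pp_{c'}$ for some $c'\in C$, and $\beta$ induces an isomorphism $K_c\to K_{c'}$. The normalized discrete valuations of $K_c$ which are nontrivial on $Q_0$ are the $v_i/\nu_c$. Hence there is $\pi\in\Sigma_d$ with $v_{\pi(i)}\circ\beta=(\nu_{c'}/\nu_c)v_i$ for all $i$. That is, $\beta=(\nu_{c'}/\nu_c)\pi$ on $Q\otimes\mathbb Q$. As $\det\beta=\pm1$, we get $\nu_{c'}=\nu_c$ and $\beta=\pi$. So $\pi$ is independent of $c$ and is a $d$-cycle. Taking $\nu_c$-th roots extends $K_c\to K_{c'}$ to an isomorphism $k_c(z)\to k_{c'}(z)$, which shows that $c'=\pi c$. Now \eqref{eq:length} gives $a(\pi c,j)=a(c,j)$ for all $c\in C$ and all $j$. Since $\pi$ permutes $C$, this proves (2).

\emph{(2) implies (3).} Any ring homomorphism $\OO_c/p\to\OO_{c'}/p$ lifts to a homomorphism $\OO_c/p^j\to\OO_{c'}/p^j$: lift the map of constants and the image of $z$, and note that any lift of a unit is a unit. We also use the fact that a map of free $\Z/p^j$-modules is bijective if it is bijective modulo $p$.

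Fix a prime $p$ dividing $|V|$, and let $P=\bigoplus(\OO_c/p^j)^{a(c,j)}$, summed over $j$ and the configurations of characteristic $p$. For each $c$ there is a ring isomorphism $\OO_c/p\to\OO_{\pi c}/p$ which permutes the marked places according to $\pi$. It sends each $w\in Q$ to a constant multiple of $\pi(w)$, as one sees by comparing divisors. A lift $\OO_c/p^j\to\OO_{\pi c}/p^j$ is an isomorphism sending $w$ to $\pi(w)$ times a unit of finite order. By (2), these lifts combine to give an additive automorphism $\theta$ of $P$ with
$$\theta(w^ny)=\pi(w)^n\theta(y)\qquad(w\in Q,\ y\in P)$$
for all sufficiently divisible $n$. The ring $\OO_c/p$ has finitely many automorphisms, because $d\geq3$. So there is a positive multiple $h$ of $d$ such that $\theta^h$ is the identity on every layer $p^iP/p^{i+1}P$.

Choose a power $m$ of $p$ with $p^m-1>h$. Let $\Phi$ be an endomorphism of $\OO_c/p^j$ lifting the $m$-th power map of $\OO_c/p$. Then
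$$(\OO_c/p^j)^m\to\OO_c/p^j,\qquad(y_0,\dots,y_{m-1})\mapsto\sum_iz^i\Phi(y_i)$$
is bijective, since it is bijective modulo $p$. For sufficiently divisible $N$ we have $\Phi(w^{N/m})=w^N$ for all $w\in Q$. Together with Lemma \ref{lem:model}, this identifies the $p$-primary part of the $Q^N$-module $A$ with $P\otimes\Z^m$, where $w^N$ acts as $w^{N/m}\otimes1$.

Let $X$ be an integer $m\times m$ matrix whose reduction modulo $p$ is multiplication by a generator of $U(\F_{p^m})$. Both $X$ and $1-X^h$ are invertible modulo $p$. For sufficiently divisible $N$, the map $\alpha=\theta\otimes X$ is a $\pi$-semilinear automorphism of $P\otimes\Z^m$. The map $1-\alpha^h$ acts as $1\otimes(1-X^h)$ on each $p$-adic layer, so it is bijective. For $w\in Q^N$ we have $(w\alpha)^h=\alpha^h$ by \eqref{eq:cycle}, so $1-w\alpha$ is bijective as well.

Choose one $N$ which works for all $p$ dividing $|V|$, and take the direct sum of the maps $\alpha$. By Lemma \ref{lem:addition} and \eqref{eq:cycle}, the automorphism $(\alpha,\pi)$ of $A\rtimes Q^N$ has Reidemeister number $d$.
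\end{proof}

\begin{corollary}
Let $\Gamma$ be a Diestel-Leader group over a ring $L$ of order $q$.
\begin{enumerate}
\item If $d=3$, then some subgroup of finite index in $\Gamma$ fails to have property $\Rinf$.
\item If $d=4$, $L=\F_p$ and $(l_1,l_2,l_3)=(0,1,\lambda)$, then all groups commensurable with $\Gamma$ have property $\Rinf$ if and only if $\lambda\notin\{-1,2,1/2\}$.
\item In every case, $\Gamma$ is quasi-isometric to a group without property $\Rinf$.
\end{enumerate}
\end{corollary}

\begin{proof}
When $d=3$ there is only one configuration for each prime, which gives (1). For (2), the $4$-cycles act on the cross-ratio $\lambda$ by the three involutions $1/\lambda$, $\lambda/(\lambda-1)$ and $1-\lambda$. Their fixed points outside $\{0,1,\infty\}$ are $-1$, $2$ and $1/2$.

For (3), fix a $d$-cycle $\pi$. Give each ring $W_c/p^j$ the parameters $\hat\lambda_i$ belonging to $c$, and put
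$$L'=\prod_{i=0}^{d-1}\prod_{c,j}(W_{\pi^ic}/p^j)^{a(c,j)}.$$
This ring has order $q^d$ and satisfies condition (2) of Theorem \ref{thm:comm}. So $\Gamma(L')$, which has Cayley graph $DL_d(q^d)$, has a subgroup of finite index without property $\Rinf$. On the other hand, $\Gamma$ acts simply transitively on the vertices of $DL_d(q)$, the horocyclic product of $d$ trees with branching number $q$, and $(a,w)$ shifts heights in the $i$-th tree by $v_i(w)$ \cite{BNW}. In each tree, the vertices of height divisible by $d$ form a tree with branching number $q^d$. Thus $A\rtimes Q^d$ acts simply transitively on the vertices of $DL_d(q^d)$, and $\Gamma$ is quasi-isometric to $\Gamma(L')$.
\end{proof}

\section{Remarks on infinite coefficient rings}\label{sec:infinite}

The definition of $\Gamma$ makes sense over any commutative ring. The groups with $l_i=i-1$ are studied by Amchislavska and Riley \cite{AR}. For $L=\Z$ and $d=3$ one obtains Baumslag's metabelian group, which has property $\Rinf$ by \cite[Section 5]{STW}. Lemma \ref{lem:perm} leads to the following extension of that result.

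\begin{theorem}
Let $L$ be any nonzero commutative ring, and let $l_1=0,l_2,\dots,l_{d-1}\in L$ be integral over $\Z$, with invertible pairwise differences. If $d\geq4$, or if $d=3$ and $2$ is not nilpotent in $L$, then $\Gamma$ has property $\Rinf$.
\end{theorem}

\begin{proof}
Since $1-u_1/u_2$ is invertible, $A$ is the derived subgroup of $\Gamma$. An automorphism $\vp$ thus induces $\beta\in\Aut(Q)$, which extends as before to an automorphism $\sigma$ of the ring $\RR$ generated by $Q$. The minimal primes of $\RR$ are the ideals $\pp\RR$, where $\pp$ is a minimal prime of $B$. The fraction field $k$ of $B/\pp$ is algebraic over its prime field. The $l_i$ remain distinct in $k$, because $\pp$ consists of zero divisors. With minimal primes in place of maximal ideals, the proof of Lemma \ref{lem:perm} applies unchanged, and so does \eqref{eq:const}.

If $R(\vp)<\infty$, then $\beta$ does not have eigenvalue $1$, so it is a $d$-cycle and $d=3$. Replacing $\vp$ by its inverse if necessary, we may assume $\beta(3)=1$. Then \eqref{eq:sigmal} reads $\sigma(l+1)=-(l-1)t^{-1}$. By \eqref{eq:const}, $l-1$ is nilpotent. Hence $l+1$ is nilpotent too, and so is $2$.
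\end{proof}

\end{document}
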